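\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\Sym{{\mathfrak S}}
\def\GL{{\mathrm{GL}}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\End}{End}

\title{On the semi-stability degree over a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Minkowski bound $M(2g)$ is the optimal bound for the degree $d(A)$ of an extension over which an abelian variety of dimension $g$ becomes semi-stable, provided the base field may vary. We study what happens over a fixed number field $K$. We give a necessary and sufficient local condition for the lowest common multiple $d_g(K)$ of the $d(A)$ to equal $M(2g)$, and show that it fails for all large $g$. Over $\Q$ the bound is attained if and only if $g\leq 5$. We then determine the exponent of each prime in $M(2g)/d_g(K)$ up to a factor $\log g$, and up to a constant factor under the generalized Riemann hypothesis.
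\end{abstract}

\section{Introduction}

By a theorem of Grothendieck (\cite{sga} exposé IX) an abelian variety over a number field becomes semi-stable over a finite extension. The following invariants of this extension were introduced by Philip in \cite{Ph1}.

\begin{defin}
Let $K$ be a number field. For an abelian variety $A$ over $K$, $d(A)$ is the least degree of an extension of $K$ over which $A$ has semi-stable reduction. We write $d_g(K)$ for the lowest common multiple of the $d(A)$ with $A$ principally polarised of dimension $g$ over $K$, and $d_g$ for the supremum of the $d(A)$ in dimension $g$ over all number fields.
\end{defin}

It is shown in \cite{Ph1} that $d(A)$ divides the Minkowski bound
$$M(2g)=\prod_p p^{r(g,p)},\qquad r(g,p)=\sum_{i\geq0}\Big\lfloor \frac{2g}{p^i(p-1)}\Big\rfloor .$$
The main theorem of that paper says that $d_g(K)=d(A)$ for some $A$ defined over an unspecified finite extension of $K$. Together with \cite{Ph2} it gives $d_g\geq M(2g)/2^{g-1}$. Philip later obtained the optimal bound $d_g=M(2g)$ in \cite{Ph3}; see \cite{Ph4} for a survey. These constructions enlarge the base field, and so they do not give the value of $d_g(K)$ for a given $K$. We study this value through the \emph{defects}
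$$\delta_p(g,K)=v_p\big(M(2g)/d_g(K)\big).$$

We first decide when they vanish. For a prime $p\leq 2g+1$ put
$$m=\Big\lfloor\frac{2g}{p-1}\Big\rfloor,\ N=pm\quad(p\text{ odd}),\qquad m=N=g\quad(p=2).$$
If $N=\sum a_ip^i$ is the expansion in base $p$, let $w_p(N)=\sum ia_i$.

\begin{theo}\label{criterion}
Let $K$ be a number field and $p\leq 2g+1$ a prime. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\delta_p(g,K)=0$.
\item[$(ii)$] For some place $v\mid p$ there is a separable polynomial of degree $N$ over $K_v$ whose wild inertia group is a Sylow $p$-subgroup of $\Sym_N$.
\end{itemize}
They hold if
\begin{equation}\label{ineq}
w_p(N)\leq 1+(p-1)^2\max_{v\mid p}\,[K_v:\Q_p].
\end{equation}
When all the $a_i$ are at most $1$, in particular when $p=2$, they are equivalent to \eqref{ineq}.
\end{theo}

Condition $(ii)$ is a finite check, as $K_v$ has finitely many extensions of each degree. The least local degree at $2$ that allows $\delta_2(g,K)=0$ begins as follows.
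$$\begin{array}{c|c|c|c|c|c|c}
g & 1,\dots,5 & 6,\dots,9 & 10,11 & 12,13 & 14,15 & 16\\ \hline
[K_v:\Q_2] & 1&2&3&4&5&3
\end{array}$$

The size of the defects is governed by the function
$$\kappa_p(m)=\min\Big\{\sum_j(d_j+k_j)\ \Big|\ m=\sum_j d_jp^{k_j},\ d_j\geq1,\ k_j\geq0\Big\}.$$
It is at least $\log_p m$. Its maximal order, and its order for almost all $m$, is $(\log m)^2/\log\log m$ (Lemma \ref{kappa}).

\begin{theo}\label{size}
Let $K$ be a number field.
\begin{itemize}
\item[$(i)$] For a fixed prime $p$ and all large $g$ we have, with constants depending on $K$ and $p$,
$$\kappa_p(m)\ll\delta_p(g,K)\ll\kappa_p(m)\log g .$$
Under the generalized Riemann hypothesis (GRH), $\delta_p(g,K)\asymp\kappa_p(m)$.
\item[$(ii)$] There are a constant $c_K>0$ and an absolute constant $C$ such that, for all large $g$,
$$g^{c_K}\leq \frac{M(2g)}{d_g(K)}\leq \exp\big(C(\log g)^5\big).$$
\end{itemize}
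\end{theo}

Thus a given number field reaches the Minkowski bound in finitely many dimensions only, although $\log d_g(K)$ always agrees with $\log M(2g)\sim 2g\log g$ up to a power of $\log g$. We finally turn to the field over which a single variety reaches the bound.

\begin{theo}\label{attained}
Let $K$ be a number field.
\begin{itemize}
\item[$(i)$] If $g\leq5$ there is a curve of genus $g$ over $K$ whose Jacobian $J$ satisfies $d(J)=d_g(K)=M(2g)$.
\item[$(ii)$] For every $g$ there is a curve of genus $g$ over $K$ with $d(J)\geq M(2g)/C^g$, where $C$ is an absolute constant.
\item[$(iii)$] If $d_g(K)=M(2g)$, there is a curve of genus $g$ with $d(J)=M(2g)$ over a finite extension of $K$ in which all places above the primes $p\leq 2g+1$ split completely.
\end{itemize}
\end{theo}

\begin{cor}\label{maincor}
There is an abelian variety $A$ of dimension $g$ over $\Q$ with $d(A)=M(2g)$ if and only if $g\leq5$. For every $g$ the value $M(2g)$ is attained by a Jacobian over some number field, and any number field over which it is attained has degree greater than $\log_2g-2$.
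\end{cor}

Only the last sentence of Theorem \ref{size}$(i)$ is conditional. Two questions are left open: the exact value of a nonzero defect, and whether for $g\geq6$ the number $d_g(K)$ is always attained by one variety over $K$ itself.

The groups we try to realise are the Sylow subgroups of $\Z/p\Z\wr\Sym_m$ and $Q_8\wr\Sym_g$, which were singled out in \cite{Ph2}. There, as in the work of Lehr, Matignon and Chrétien on curves with maximal wild monodromy \cite{LM,CM}, the local field may be enlarged until the group appears. Over a fixed local field there is an obstruction, because these groups need many generators and local Galois cohomology has few classes. Section 2 turns this into lower bounds for the defect. In Section 3 we build Weil restrictions of hyperelliptic Jacobians from towers of local fields. When the classes run out we start the towers from tame extensions of well chosen prime degrees, which is where GRH can help. Section 4 passes to number fields by approximation, following the method of \cite{Ph1}.

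\section{Wild monodromy over a fixed local field}

In Sections 2 and 3, $F$ is an extension of $\Q_p$ of degree $n$ with $q$ residue classes. We write $G_F\supset I_F\supset P_F$ for its Galois, inertia and wild inertia groups, and $P(X)$ for the image of $P_F$ in the automorphisms of a finite $G_F$-set or module $X$.

\subsection{Finite monodromy groups and wreath products}

For $A$ of dimension $g$ over $F$ and a prime $\ell\neq p$, the finite monodromy group $\Phi_A$ is the quotient of $I_F$ by the subgroup acting unipotently on $T_\ell A$. We use the following known facts.
\begin{itemize}
\item[(a)] Over a number field, $d(A)=\lcm_v\Card\Phi_{A,v}$ and this divides $M(2g)$ (\cite{Ph1} section 2, \cite{SZ}).
\item[(b)] The $p$-part of $\Card\Phi_A$ is $\Card P(A[\ell])$. For a prime $p'\neq p$ the Sylow $p'$-subgroups of $\Phi_A$ are cyclic, and their order $e$ satisfies $\varphi(e)\leq 2g$, since inertia has integral characteristic polynomials (\cite{sga} exposé IX, section 4).
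\item[(c)] For a finite étale cover of an $F$-variety $S$, the isomorphism class of the fibre is locally constant on $S(F)$ (\cite{Po} Proposition 3.5.74). By (b), the $p$-part of $\Card\Phi$ is therefore locally constant in an abelian scheme.
\end{itemize}

Put $(B,u,\beta)=(\Z/p\Z,\,p-1,\,p)$ for $p$ odd and $(B,u,\beta)=(Q_8,2,4)$ for $p=2$. With $s_p$ the sum of the digits in base $p$, set
$$r_p(m)=v_p\big(\Card B\wr\Sym_m\big)=\frac{\beta m-s_p(m)}{p-1}.$$
For $m=\lfloor 2g/u\rfloor$ this is $r(g,p)$. As in the introduction, $N=pm$ for $p$ odd and $N=m$ for $p=2$. For $p$ odd we have $r_p(m)=v_p(N!)$.

Let $W_k$ be the group of permutations of $\F_p^k$ of the form $x_j\mapsto x_j+f_j(x_1,\dots,x_{j-1})$. It is a Sylow $p$-subgroup of $\Sym_{p^k}$, with normaliser $\widetilde W_k=W_k\rtimes(\F_p^\times)^k$. The sums $\sigma_j=\sum_xf_j(x)$ identify its abelianisation with $\F_p^k$. A homomorphism $G_F\to\widetilde W_k$ thus has $k$ \emph{characters} $\chi_j\colon G_F\to\F_p^\times$ and $k$ \emph{classes} $c_j\in H^1(F,\chi_j)$. The Sylow $p$-subgroups of $\Sym_N$ are isomorphic to $\prod W_i^{a_i}$.

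We also put $\Gamma_k=B\wr W_k$, which is $W_{k+1}$ for $p$ odd. Its order is $p^{(\beta p^k-1)/(p-1)}$ and its abelianisation is elementary abelian of rank at most $k+2$. We shall often use Burnside's basis theorem: a subgroup of a $p$-group which maps onto the abelianisation is the whole group.

Let $\omega$ be the character of $\mu_p$ and $\nu\in H^1(F,\F_p)$ a nonzero unramified class. We use local duality and the local Euler characteristic formula as in \cite{NSW} chapter VII. As there are $(p-1)^2$ characters $G_F\to\F_p^\times$, the space
$$H=\bigoplus_\chi H^1(F,\chi)$$
has dimension $(p-1)^2n+2$. It carries a perfect pairing in which $H^1(F,\chi)$ is dual to $H^1(F,\omega\chi^{-1})$.

\begin{lem}\label{indep}
A simple $\F_p[G_F]$-module $U$, with $D=\End U$, satisfies $\dim_DH^1(F,U)\geq n\dim_DU$. Let $c_i\in H^1(F,U_i)$ be finitely many classes in simple modules, isomorphic modules being identified. Their restrictions define a surjection $P_F\to\prod U_i$ if and only if, for each $U$, the $c_i$ with $U_i=U$ are linearly independent over $D$, modulo $\nu$ when $U$ is trivial.
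\end{lem}
\begin{proof}
The inequality comes from the Euler characteristic formula. The normal pro-$p$ subgroup $P_F$ acts trivially on simple modules, so the restrictions are equivariant homomorphisms. The image is a submodule of $\prod U_i$. It is proper if and only if it is killed by a nonzero map to some $U$, that is, if and only if a nontrivial $D$-linear combination of the $c_i$ vanishes on $P_F$. The classes vanishing on $P_F$ form $H^1(G_F/I_F,U^{I_F})$, which has the order of $U^{G_F}$.
\end{proof}

\subsection{The case of maximal monodromy}

Following Minkowski, fix a prime $\ell$ which is a primitive root modulo $p^2$ if $p$ is odd, and take $\ell=3$ if $p=2$. In the rest of Section 2 a \emph{module} is a nonzero finite $\F_\ell[G_F]$-module. For $p=2$ it is moreover endowed with a perfect equivariant alternating pairing to $\mu_3$, and direct sums are required to be orthogonal.

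\begin{lem}\label{module}
For every abelian variety $A$ of dimension $g$ over $F$ there is a module $V$ of dimension $2g$ such that $\Card P(V)$ is the $p$-part of $\Card\Phi_A$.
\end{lem}
\begin{proof}
For $p$ odd take $A[\ell]$. For $p=2$ we argue as in \cite{SZ}. Choose a polarisation, and a stable lattice $\Lambda\subset V_3A$ maximal among those contained in their dual $\Lambda^*$. Then $3\Lambda^*\subset\Lambda$: if the least $e$ with $3^e\Lambda^*\subset\Lambda$ were at least $2$, the lattice $\Lambda+3^{e-1}\Lambda^*$ would contradict maximality. Now $V=\Lambda/3\Lambda^*\oplus\Lambda^*/\Lambda$ is a module with the same composition factors as $A[3]$.
\end{proof}

Let $V$ be a module and $m=\lfloor\dim V/u\rfloor$. Let $B$ act on a space $U$ of dimension $u$, by $\mu_p\subset\F_{\ell^{p-1}}^\times$ or by $Q_8\subset\mathrm{SL}_2(\F_3)$. The order formulas show that $B\wr T$, with $T$ a Sylow $p$-subgroup of $\Sym_m$, acting on $U^m$ and trivially on a complement, is a Sylow $p$-subgroup of $\GL(V)$ for $p$ odd and of $\mathrm{Sp}(V)$ for $p=2$. Hence
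$$\delta(V):=r_p(m)-\log_p\Card P(V)\geq0 .$$
Call a $G_F$-set $X$ \emph{full} if $P(X)$ is a Sylow $p$-subgroup of the symmetric group of $X$.

\begin{prop}\label{necessary}
If $\delta(V)=0$ there is a full $G_F$-set of cardinality $N$. If there is a full $G_F$-set of cardinality $N$ and all digits of $N$ are at most $1$, then $w_p(N)\leq(p-1)^2n+1$.
\end{prop}
\begin{proof}
We may assume $P(V)=B\wr T$. Denote by $B_i$ and $U_i$ the copies of $B$ and $U$. For $x\in B^m$, the rank of $x-1$ is $u$ times the number of nontrivial coordinates of $x$. If $x$ has nontrivial image in $T$, this rank is at least $(p-1)u$. It can then equal $u$ only if $p=2$ and $x$ is an involution exchanging two of the $U_i$. So the elements with $x^2\neq1$ and $x-1$ of rank $u$ lie in the $B_i$, and they generate each of them. Since $G_F$ normalises $P(V)$, it permutes the $B_i$ and the $U_i$.

For $p=2$ the set of the $U_i$ is full. For $p$ odd, $G_F$ also permutes the fields $\F_\ell[B_i]\simeq\F_{\ell^{p-1}}$. The multiplicative group of $\F_\ell[B_i]$ is $B_i\times C_i$ with $C_i$ of order prime to $p$. Then $\coprod_i(U_i\setminus\{0\})/C_i$ is a $G_F$-set of cardinality $pm$ on which $P(V)$ acts faithfully, so it is full.

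For the second assertion, the orbits of $P(X)=\prod_{a_i=1}W_i$ have distinct sizes. Hence $G_F$ preserves each of them and acts through $\prod\widetilde W_i$. By Lemma \ref{indep} the $w_p(N)$ resulting classes are independent in $H/\F_p\nu$.
\end{proof}

\subsection{General situation}

We call an expression $m=\sum d_jp^{k_j}$ \emph{optimal} if it realises $\kappa_p(m)$ and its exponents are distinct. Such expressions exist, as terms with the same exponent can be merged.

\begin{lem}\label{kappa}
With constants depending on $p$, we have $\log_pm\leq\kappa_p(m)\leq m$ and $\kappa_p(m)\ll(\log m)^2/\log\log m$ for $m\geq3$. The reverse of the last estimate holds outside a set of density zero. In an optimal expression, $O(Y/\log2Y)$ terms satisfy $d_j+k_j\leq Y$.
\end{lem}
\begin{proof}
We have $\sum d_jp^{k_j}\leq\prod p^{d_j+k_j}$, which gives the lower bound. The upper bounds come from $m=mp^0$ and from the expansion in a base $p^a\asymp\log m$.

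Suppose $m\leq p^k$ and $\kappa_p(m)\leq\eta k^2/\log k$. At most $2\eta k/\log k$ terms have $k_j\geq k/2$, and each has $O(k^3)$ possible values. The other terms add up to at most $k^2p^{k/2}$. For $\eta$ small this leaves $O(p^{2k/3})$ values of $m$.

Finally, the terms of an optimal expression with $Y/2<d_j+k_j\leq Y$ form an optimal expression of an integer at most $Yp^{Y+1}$. Their total cost is thus $O(Y^2/\log 2Y)$ and their number is $O(Y/\log 2Y)$. We sum over dyadic ranges.
\end{proof}

\begin{prop}\label{lower}
Every module $V$ satisfies $\kappa_p(m)\ll\delta(V)+1$, with a constant depending only on $F$.
\end{prop}
\begin{proof}
Put
\begin{align*}
\gamma(V)&=\beta\dim V/u-(p-1)\log_p\Card P(V)\\
&=(p-1)\delta(V)+s_p(m)+\beta(\dim V/u-m).
\end{align*}
As $\beta/u=p/(p-1)$, there are two possibilities. Either $\gamma(V)=1$, and then $\delta(V)=0$ and $\dim V=up^k$ for some $k$. Or $\gamma(V)\geq p/(p-1)$, and then $\gamma(V)-1\geq\gamma(V)/p$. Clearly $\gamma(V\oplus V')\geq\gamma(V)+\gamma(V')$.

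For $E/F$ of degree $d$, with set of embeddings $X$, put $\gamma(E/F)=d-(p-1)\log_p\Card P(X)$. This is positive by Legendre's formula. If $V=\Ind_E^FV'$, the subgroup of $P(V)$ acting trivially on $X$ embeds in a product of $d$ conjugates of $P(V')$. Therefore
\begin{equation}\label{induce}
\gamma(V)\geq d\,(\gamma(V')-1)+\gamma(E/F).
\end{equation}
If $E/F$ has no intermediate field, $G_F$ acts on $X$ through a solvable primitive group. Its normal $p$-subgroup $P(X)$ is then trivial or regular. So $\gamma(E/F)$ is $d$, or $p^a-(p-1)a$ with $d=p^a$. In both cases $\gamma(E/F)\geq d/p$.

Call a module \emph{primitive} if it is not a direct sum of two or more nonzero subspaces permuted by the Galois group. We claim that a primitive module $V$, over any finite extension of $F$, satisfies
\begin{equation}\label{prim}
\gamma(V)\gg_p\dim V.
\end{equation}
A non-cyclic characteristic abelian subgroup of $P(V)$ would contain a non-cyclic elementary abelian characteristic subgroup. The latter would have at least two isotypic components, which are orthogonal when $p=2$, contradicting primitivity. By a theorem of P.~Hall (\cite{Go} Theorem 5.4.9), $P(V)$ is therefore a central product of an extraspecial or trivial group and of a group with a cyclic subgroup of index at most $2$. An extraspecial subgroup of order $p^{1+2b}$ forces $p^b\leq\dim V$. By the choice of $\ell$, a $p$-element of $\GL(V)$ has order at most $4\dim V$. So $\Card P(V)\leq8p(\dim V)^3$, and \eqref{prim} follows since $\gamma(V)\geq1$.

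Now let $V$ be indecomposable. There is a chain $F=E_0\subset\dots\subset E_h$, each step without intermediate field, and there are modules $V_i$ over $E_i$ with $V=V_0$, $V_{i-1}=\Ind V_i$ and $V_h$ primitive. If $\gamma(V_h)\neq1$, then \eqref{induce} and \eqref{prim} give
$$\gamma(V)\geq[E_h:F]\,\gamma(V_h)/p\gg\dim V.$$
Otherwise let $i$ be minimal with $\gamma(V_i)=1$, and let $d=[E_i:F]$. If $i>0$, two applications of \eqref{induce} give
$$\gamma(V)\geq[E_{i-1}:F]\,\gamma(V_{i-1})/p\geq d/p^2,$$
and the outer inequality is trivial if $i=0$. Moreover $\dim V_i=up^k$ and $\delta(V_i)=0$, so Proposition \ref{necessary} over $E_i$ gives $k\leq(p-1)^2nd+1$. Thus $\dim V=udp^k$ with $d+k\ll\gamma(V)$.

Decompose an arbitrary $V$ into indecomposable modules. Each summand of the second kind supplies a term $dp^k$ of an expression of $m$, and those of the first kind together supply at most one term, of exponent $0$. Hence
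$$\kappa_p(m)\ll\gamma(V)\leq(p-1)\delta(V)+s_p(m)+\beta .$$
An optimal expression has $O(\kappa_p(m)^{1/2})$ terms, so that
$$s_p(m)\leq\sum s_p(d_j)\ll\kappa_p(m)^{1/2}\log2\kappa_p(m).$$
This term can be absorbed in the left hand side.
\end{proof}

\section{Some Weil restrictions with large wild monodromy}

\subsection{From cohomology classes to abelian varieties}

\begin{defin}
A \emph{standard variety of rank $m$} over $F$ is a Weil restriction $A=\Res_{R/F}J$, where $R$ is an étale $F$-algebra of degree $m$ and $J$ is the Jacobian of $y^2=f(x)$, with $f\in R[x]$ monic and separable of degree $u+1$. Its \emph{defect} is $r_p(m)-v_p(\Card\Phi_A)$.
\end{defin}

Such a variety is principally polarised of dimension $um/2$. For $p$ odd, the actions of $G_F$ on $A[2]$ and on the $pm$ geometric roots of $f$ have the same kernel. Moreover every $G_F$-set with a stable partition into $m$ blocks of size $p$ is such a set of roots. So for $p$ odd we only have to construct $G_F$-sets.

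\begin{lem}\label{tower}
Let $E$ be a $p$-adic field and let $c_j\in H^1(E,\chi_j)$, $1\leq j\leq k$, be classes which define a surjection $P_E\to\F_p^k$. Assume that $c_1\cup c_j=0$ for every $j\geq2$ with $\chi_1\chi_j=\omega$. Then they are the classes of a homomorphism $G_E\to\widetilde W_k$, which maps $P_E$ onto $W_k$.
\end{lem}
\begin{proof}
The case $k=1$ is clear, and the last assertion is Burnside's theorem. Suppose the homomorphism to $\widetilde W_{k-1}$ is constructed, and let $G_{E'}$ be the stabiliser of $0\in\F_p^{k-1}$. Its lifts to $\widetilde W_k$ with last character $\chi_k$ are given by cocycles with values in the maps $\F_p^{k-1}\to\F_p(\chi_k)$. By Shapiro's lemma their last classes form the image of $\cores\colon H^1(E',\chi_k)\to H^1(E,\chi_k)$. By duality we must show that $c_k$ is orthogonal to every nonzero $c\in H^1(E,\omega\chi_k^{-1})$ which vanishes over $E'$.

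Such a class defines a transitive affine action of $G_E$ on $\F_p$ in which $G_{E'}$ has a fixed point. We get an equivariant surjection $\F_p^{k-1}\to\F_p$. The stabiliser of $0$ in $W_{k-1}$ maps onto the hyperplane $\sigma_1=0$ of the abelianisation, so it lies in a single subgroup of index $p$. The fibres of our surjection are therefore those of $x_1$. Hence the affine actions defined by $c$ and $c_1$ are conjugate under a permutation of $\F_p$. This permutation normalises the translations, so it is affine. Thus $\omega\chi_k^{-1}=\chi_1$ and $c$ is a multiple of $c_1$, and the hypothesis applies.
\end{proof}

For $p=2$ we need one more layer. Write $\GL_2(\F_3)=Q_8\rtimes\Sym_3$, the determinant being the sign. For $a\in F^\times$ not a cube, let $\tau_a\colon G_F\to\Sym_3$ be the action on the cube roots of $a$. It is tame and its sign is the character of $\mu_3$. It makes $Q_8/\{\pm1\}$ into a simple $\F_2[G_F]$-module $U_a$. Note that $\Gamma_k^{\mathrm{ab}}=Q_8/\{\pm1\}\times\F_2^k$.

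\begin{lem}\label{quaternion}
Let $p=2$, let $E/F$ have degree prime to $3$, and let $c_1,\dots,c_k$ be as in Lemma \ref{tower}, with $k\geq0$. Say that $b\in H^1(E,U_a)$ is \emph{attainable} if there is a standard variety $A$ of rank $2^k$ over $E$ such that $P_E$ acts on $A[3]$ through $\Gamma_k$, the map to $\Gamma_k^{\mathrm{ab}}$ being $(b,c_1,\dots,c_k)$. Then the attainable classes span $H^1(E,U_a)$ over $\F_2$. If $k\geq2$, every class is attainable.
\end{lem}
\begin{proof}
Let $E'/E$ be the totally ramified extension of degree $2^k$ given by Lemma \ref{tower}. Its Galois closure has degree a power of $2$ over $E$, so $U_a$ has no invariants over that closure. Hence restriction to $E'$ is injective on $H^1(E,U_a)$. By duality $\cores\colon H^1(E',U_a)\to H^1(E,U_a)$ is onto. These spaces have dimensions $2[E':\Q_2]$ and $2[E:\Q_2]$.

The obstruction to lifting $c\in H^1(E',U_a)$ to a cocycle with values in $Q_8$ is an element $Q(c)\in H^2(E',\pm1)=\F_2$. The map $Q$ is a quadratic form whose polar form is the cup product for the commutator pairing (\cite{Za}, \cite{PR} section 2). It is nondegenerate by local duality.

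If $Q(c)=0$ we get $\rho\colon G_{E'}\to\GL_2(\F_3)$ lifting $\tau_a$, with cyclotomic determinant. It is well known that $\rho$ is then the $3$-torsion of an elliptic curve $J$ over $E'$ (see \cite{Ru}). Indeed, the corresponding twist of $X(3)$ has genus $0$ and its Hodge bundle has degree $1$, so it is a projective line. Take $A=\Res_{E'/E}J$. Choosing coset representatives in $P_E$, we see that $P_E$ acts on $A[3]=\Ind\rho$ through $\Gamma_k$, and that the component in $U_a$ is the transfer of $c$. So $\cores(c)$ is attainable.

The form $Q$ has a nonzero zero. This is automatic in dimension at least $4$. If $E'=\Q_2$, it is provided by the curve $y^2=x^3-2x^2-x$, whose finite monodromy group is $\mathrm{SL}_2(\F_3)$ (\cite{Se} 5.9.1), because $\Q_2$ has only one extension with group $\Sym_3$. Let $e$ be such a zero. For each $x$ not orthogonal to $e$, one of $x$ and $x+e$ is a zero. So the zeros of $Q$ span, and so do their corestrictions.

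If $k\geq2$, the kernel of $\cores$ has more than half the dimension of $H^1(E',U_a)$. The polar form is therefore nonzero on it. Hence $Q$ is nonconstant on every fibre of $\cores$, and has a zero there.
\end{proof}

\subsection{The maximal case}

\begin{prop}\label{sufficient}
If $w_p(N)\leq(p-1)^2n+1$ there is a full $G_F$-set of cardinality $N$. If there is a full $G_F$-set of cardinality $N$, there is a standard variety of rank $m$ and defect $0$.
\end{prop}
\begin{proof}
Write $N=\sum_{\alpha=1}^sp^{k_\alpha}$ with $k_1\leq\dots\leq k_s$, each $p^i$ occurring $a_i$ times. Put $w=w_p(N)=\sum k_\alpha$. By Lemmas \ref{indep} and \ref{tower} and Burnside's theorem, it suffices to find classes $c_{\alpha,j}\in H$, $1\leq j\leq k_\alpha$, each in a single summand of $H$, which are independent modulo $\nu$ and satisfy $c_{\alpha,j}\perp c_{\alpha,1}$ for $j\geq2$.

We may assume $w>0$. Take for $c_{s,1}$ the Kummer class of a uniformiser, which is ramified and not orthogonal to $\nu$. Choose the other classes in lexicographic order. At each step the span $Z$ of $\nu$ and of the classes already chosen has dimension at most $w<\dim H$. The next class must lie outside $Z$, and in $H$ or in the hyperplane $c_{\alpha,1}^\perp$ as the case may be. Both are spanned by classes lying in single summands. So we can only fail if $Z=c_{\alpha,1}^\perp$. This forces $\dim Z=w$, so we are at the last step and $\alpha=s$. But then $\nu$ lies in $Z$ and not in $c_{s,1}^\perp$. This proves the first assertion.

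Let $X$ be a full set of cardinality $N$. If $p$ is odd, the supports of the $p$-cycles of $P(X)$ form a stable partition into blocks of size $p$, and we are done.

If $p=2$, then $w\leq n+1$ by Proposition \ref{necessary}, so we have classes $c_{\alpha,j}$ as above. The $k_\alpha$ are distinct, so $s(s-1)/2\leq n+1$, whence $s\leq2n$. If $\mu_3\not\subset F$, then $\End U_a=\F_2$ and $H^1(F,U_a)$ has dimension $2n$. If $\mu_3\subset F$, two distinct cubic extensions give two non-isomorphic modules $U_a$, and for each of them $H^1$ has dimension $n$ over $\End U_a=\F_4$. By Lemma \ref{quaternion} we can therefore choose successively $a_\alpha$ and attainable classes $b_\alpha\in H^1(F,U_{a_\alpha})$ which are independent in the sense of Lemma \ref{indep}. On the product of the corresponding varieties $P_F$ acts through the whole of $\prod\Gamma_{k_\alpha}$, which has order $2^{r_2(m)}$.
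\end{proof}

\subsection{The general case}

We write $\ord_e(p)$ for the order of $p$ modulo a prime $e$.

\begin{prop}\label{tame}
Let $m=m_0+\sum_\alpha e_\alpha p^{k_\alpha}$, where $m_0\geq0$ and the $e_\alpha$ are distinct primes not dividing $6p(p-1)$. Assume that $\ord_{e_\alpha}(p)>k_\alpha$, and that $k_\alpha\geq2$ if $p=2$. Then there is a standard variety of rank $m$ over $F$ with defect at most
$$4m_0+\sum_\alpha\Big(\frac{e_\alpha}{p-1}+k_\alpha+2\Big).$$
\end{prop}
\begin{proof}
Let $\pi$ be a uniformiser of $F$ and $E_\alpha=F(\pi^{1/e_\alpha})$, so that $P_{E_\alpha}=P_F$. Let $Y_\alpha$ be $\mu_p^{k_\alpha+1}$ if $p$ is odd and $U_\pi\times\mu_2^{k_\alpha}$ if $p=2$. As a group it is $\Gamma_{k_\alpha}^{\mathrm{ab}}$. We have
$$\Ind_{E_\alpha}^FY_\alpha=Y_\alpha^{e_\alpha}=Y_\alpha\oplus Y_\alpha',$$
where the first summand is the diagonal and $Y'_\alpha=Z_\alpha\otimes Y_\alpha$, with $Z_\alpha$ the vectors of sum zero in the permutation module.

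Over $\overline\F_p$, the module $Z_\alpha\otimes\mu_p$ is a sum of distinct characters of $I_F$, each of order $e_\alpha$ times a divisor of $p-1$. For $p=2$, the module $Z_\alpha\otimes U_\pi$ is a sum of distinct characters of order $3e_\alpha$. So $Y'_\alpha$ is semisimple. A simple constituent $U$ of it has multiplicity at most $k_\alpha+1$, and occurs in no other $Y'_{\alpha'}$ and in no $Y_{\alpha'}$. The characters of $I_F$ in $U\otimes_D\overline\F_p$, where $D=\End U$, are stable under $\theta\mapsto\theta^q$. Therefore
$$n\dim_DU\geq n\ord_{e_\alpha}(q)\geq\ord_{e_\alpha}(p)\geq k_\alpha+1 .$$
By Lemma \ref{indep} and Shapiro's lemma there are classes in $H^1(E_\alpha,Y_\alpha)$ such that the associated map $P_F\to\prod Y_\alpha^{e_\alpha}$ projects onto $\prod Y'_\alpha$. Comparing constituents, its image contains $\prod Y_\alpha'$. This remains true if we add to these classes unramified classes or classes coming from $H^1(F,Y_\alpha)$.

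Let $c_1,c_2,\dots$ be the components in $H^1(E_\alpha,\mu_p)$. They satisfy the surjectivity hypothesis of Lemma \ref{tower}, because $Y'_\alpha$ projects onto each coordinate. The other hypothesis is empty unless $\mu_p\subset E_\alpha$. In that case we add to $c_1$ a multiple of the Kummer class of $\pi$ so as to make its valuation prime to $p$. It then pairs nontrivially with the unramified class, and adding unramified classes to the other $c_j$ gives $c_1\cup c_j=0$. Lemmas \ref{tower} and \ref{quaternion} now provide a standard variety of rank $p^{k_\alpha}$ over $E_\alpha$ with the chosen classes.

Consider the product of the Weil restrictions of these varieties to $F$. The group $P_F$ acts on its $2$-torsion ($p$ odd) or $3$-torsion ($p=2$) through a subgroup $P$ of $\Gamma=\prod\Gamma_{k_\alpha}^{e_\alpha}$. The image of $P$ in $\Gamma^{\mathrm{ab}}$ has index at most $\prod\Card Y_\alpha$. If one coordinate is deleted for each $\alpha$, this image projects onto the remaining coordinates. By Burnside's theorem so does $P$.

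Fix a coordinate $i$. As $e_\alpha\geq3$, there are two disjoint sets of deleted coordinates avoiding $i$. So there are $x,y\in P$ with arbitrary $i$-th coordinates whose supports meet at most in $i$, and $[x,y]$ is supported at $i$. It follows that $P\supset[\Gamma,\Gamma]$, and
$$\log_p\Card P\geq\sum_\alpha\Big(e_\alpha\frac{\beta p^{k_\alpha}-1}{p-1}-k_\alpha-2\Big).$$
We multiply by any standard variety of rank $m_0$, and conclude using $r_p(m)\leq\beta m/(p-1)$ and $\beta/(p-1)\leq4$.
\end{proof}

The decompositions of $m$ will come from a routine variant of the three primes theorem.

\begin{lem}\label{goldbach}
There are absolute constants $\eta>0$ and $X_0$ with the following property. If $x\geq X_0$ is an integer and $\mathcal B$ is a set of at most $\eta x/\log x$ primes, then $x$ is a sum of at most four distinct primes outside $\mathcal B$.
\end{lem}
\begin{proof}
If $x$ is even, subtract a prime of $[x/4,x/2]$ outside $\mathcal B$ and add it to $\mathcal B$. So we may assume $x$ odd. By Vinogradov's theorem $x$ has $\gg x^2/\log^3x$ representations as a sum of three primes, of which $O(x)$ repeat a prime. By the upper bound sieve an integer $y\leq x$ is a sum of two primes in $O\big(\frac{y}{\varphi(y)}\frac{x}{\log^2x}\big)$ ways (see \cite{Na} chapters 7 and 8 for both results). So the number of representations involving $\mathcal B$ is
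$$\ll\frac{x}{\log^2x}(\Card\mathcal B)^{1/2}\,\Sigma^{1/2},\qquad \Sigma=\sum_{e<x\text{ prime}}\Big(\frac{x-e}{\varphi(x-e)}\Big)^2 .$$
Write $(y/\varphi(y))^2=\sum_{d\mid y}h(d)$, where $0\leq h(d)\ll d^{-1/2}$. The Brun--Titchmarsh inequality for $d\leq\sqrt x$ and the trivial bound $x/d$ for $d>\sqrt x$ give $\Sigma\ll x/\log x$. The number above is thus $O(\eta^{1/2}x^2/\log^3x)$, which suffices.
\end{proof}

\begin{prop}\label{upper}
Let $m=\sum d_jp^{k_j}$ with distinct exponents. There is a standard variety of rank $m$ over $F$ with defect
$$\ll\sum_j\big(d_j/p+(k_j+1)^2\log p\big),$$
the constant being absolute. Under GRH there is one with defect $\ll_p\kappa_p(m)$.
\end{prop}
\begin{proof}
We attach to each term a threshold $X_j\geq\max(X_0,k_j+2)$, specified below. We put into $m_0$ the terms with $d_jp^{k_j}<8X_j$ and, if $p=2$, those with $k_j\leq1$. Each other term is written $x_jp^{k'_j}$, where $x_j$ is the least number $d_jp^a\geq X_j$ with $a\geq0$. Then $x_j\leq\max(d_j,pX_j)$ and $0\leq k_j'\leq k_j$, and $k'_j\geq2$ if $p=2$.

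We write the $x_j$ in turn as sums of at most four distinct primes, avoiding the set $\mathcal B_j$ of primes $e\leq x_j$ which divide $6p(p-1)$, or satisfy $\ord_e(p)\leq k_j$, or have already been used. If Lemma \ref{goldbach} applies at each step, Proposition \ref{tame} gives a defect $\ll\sum(d_j/p+X_j)$. It remains to bound $\Card\mathcal B_j$. We write $x=x_j$, and $C$ is a large constant.

For the first assertion, order the terms by increasing $k_j$ and take $X_j=C(k_j+1)^2\log p$. At most $4(j-1)\leq 4k_j\ll\sqrt x$ primes have been used. The other primes of $\mathcal B_j$ divide $6p\prod_{i=1}^{k_j+1}(p^i-1)$, whose logarithm is $O(x/C)$. Separating those below $\sqrt x$, we get $\Card\mathcal B_j\ll\sqrt x+x/(C\log x)$. This is small enough for a large absolute $C$.

For the second, start from an optimal expression, order the terms by increasing $y_j=d_j+k_j$, and take $X_j=Cy_j$. By Lemma \ref{kappa} the number of primes already used is
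$$\ll_p\frac{y_j}{\log2y_j}\ll\frac{\log C}{C}\,\frac{x}{\log x}.$$
Under GRH, Theorem 23 of \cite{KP} states that for $1\leq z\leq\log x$ the number of primes $e\leq x$ with $\ord_e(p)\leq e/z$ is
$$\ll_p\frac{x}{z\log x}+\frac{x\log\log x}{\log^2x}.$$
Take $z=\log C$. A prime with $\ord_e(p)\leq k_j\leq x/C$ is either of this kind or at most $xz/C$. As $x\geq C$, we get $\Card\mathcal B_j\leq\eta x/\log x$ once $C$ is large in terms of $p$.
\end{proof}

\section{The number $d_g(K)$ and Jacobians with maximal $d(A)$}

We return to a number field $K$, with $m=\lfloor2g/u\rfloor$ for each prime $p\leq2g+1$.

\begin{lem}\label{global}
If $v\mid p$ and there is a standard variety of rank $m$ and defect $\delta$ over $K_v$, then $\delta_p(g,K)\leq\delta$.
\end{lem}
\begin{proof}
Write $R=K_v[t]/(h)$. The coefficients of $h$ and $f$ vary in an open subset of an affine space, over which the standard varieties form a principally polarised abelian scheme. By (c), a $K$-point close to the given $K_v$-point has a finite monodromy group at $v$ with the same $p$-part. We multiply its fibre by $g-um/2$ elliptic curves and apply (a).
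\end{proof}

By (b), a place $v\nmid p$ contributes little to the $p$-part of $d(A)$:
\begin{equation}\label{tameplace}
v_p(\Card\Phi_{A,v})\leq\begin{cases}1+\log_pm&(p\text{ odd}),\\ 2+\log_2m&(p=2).\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{criterion}]
Condition $(ii)$ says that some $G_{K_v}$ has a full set of cardinality $N$. By Proposition \ref{sufficient} and Lemma \ref{global}, \eqref{ineq} implies $(ii)$ and $(ii)$ implies $(i)$.

Assume $(i)$. By (a) there are an abelian variety $A$ of dimension $g$ over $K$ and a place $v$ with $v_p(\Card\Phi_{A,v})=r_p(m)$. If $v\mid p$, Lemma \ref{module} and Proposition \ref{necessary} give $(ii)$. Otherwise \eqref{tameplace} forces $p$ odd and $m=1$, and then \eqref{ineq} holds. The last assertion is the second part of Proposition \ref{necessary}.
\end{proof}

The proof that $(i)$ implies $(ii)$ did not use a principal polarisation on $A$.

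\begin{proof}[Proof of Theorem \ref{size}]
The lower bound in $(i)$ follows from Lemma \ref{module} and Proposition \ref{lower} at the finitely many places above $p$, and from \eqref{tameplace} at the others, since $\log_pm\leq\kappa_p(m)\leq m$. The upper bounds follow from Lemma \ref{global} and Proposition \ref{upper} applied to an optimal expression, since $k_j+1\ll\log g$.

The lower bound in $(ii)$ is the case $p=2$ of $(i)$. For the upper bound let $k=\lfloor\log_pm\rfloor$, so that $(k+1)\log p\ll\log g$. Proposition \ref{upper}, applied to the expansion of $m$ in base $p$, gives a defect $\delta\ll(k+1)^3\log p$. Hence $\delta\log p\ll(\log g)^3$. Moreover $w_p(N)\leq(p-1)(k+1)(k+2)/2$, so Proposition \ref{sufficient} gives defect $0$ as soon as $p-1\geq(k+1)(k+2)/2$. Only $O((\log g)^2)$ primes remain, and
\begin{equation}\label{total}
\sum_p\delta\log p\ll(\log g)^5 .\qedhere
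\end{equation}
\end{proof}

To obtain Jacobians we smooth curves of compact type. For $g\geq2$ let $\mathcal H_g$ be the scheme of tricanonically embedded stable curves of genus $g$ over $\Q$. It is smooth and geometrically irreducible, and the smooth curves form a dense open subset \cite{DM}.

\begin{lem}\label{smooth}
Let $A$ be a standard variety of dimension at most $g$ over a $p$-adic field $F$. There is a nonempty open subset of $\mathcal H_g(F)$ consisting of smooth curves whose Jacobians satisfy $v_p(\Card\Phi_J)\geq v_p(\Card\Phi_A)$. This subset is Zariski dense.
\end{lem}
\begin{proof}
Embed $\operatorname{Spec}R$ in $\mathbf P^1_F$ and glue the curve $y^2=f(x)$ along it by its point at infinity. Attach $g-\dim A$ elliptic curves at further rational points, and contract the line if it is unstable. We obtain a stable curve of compact type over $F$ whose Jacobian is the product of $A$ and of elliptic curves. Over the open subscheme of curves of compact type the Jacobians form an abelian scheme. By (c) the inequality thus holds on a nonempty open subset of $\mathcal H_g(F)$. Every such subset is Zariski dense, as $\mathcal H_g$ is smooth and irreducible, so we may remove the singular curves.
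\end{proof}

\begin{proof}[Proof of Theorem \ref{attained}]
$(i)$ For $g\leq5$ we have $w_2(N)\leq2$, $w_3(N)\leq4$, and $w_p(N)\leq2$ for $p\geq5$. So \eqref{ineq} always holds, and for each $p\leq2g+1$ there is a standard variety of defect $0$ at a place $v\mid p$. If $g=1$ it is an elliptic curve. If $g\geq2$, Lemma \ref{smooth} gives a smooth curve over $K_v$, outside any given proper closed subset of moduli, with $v_p(\Card\Phi_J)=r(g,p)$.

For $g=1,\dots,5$ respectively, we may therefore take all these curves to be Weierstrass cubics, curves $y^2=f(x)$ with $f$ of degree $6$, plane quartics, intersections of a quadric and a cubic in $\mathbf P^3$, or intersections of three quadrics in $\mathbf P^4$. Each of these families is parametrised by an open subset of an affine space. Weak approximation and (c) give a curve over $K$ with $M(2g)\mid d(J)$. We conclude since $d(J)\mid d_g(K)\mid M(2g)$.

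$(ii)$ We may assume $g\geq2$. For each odd prime $p\leq2g+2$ choose $v\mid p$ and a standard variety over $K_v$ of rank $m'=\lfloor(2g+2)/p\rfloor$. The estimate \eqref{total} applies equally to these ranks. Complete the set of $pm'$ roots by fixed points to a $G_{K_v}$-set of cardinality $2g+2$. By weak approximation there is $f\in K[x]$ of degree $2g+2$ having these sets of roots at all the chosen places. The Galois actions on the roots of $f$ and on the $2$-torsion of the Jacobian $J$ of $y^2=f(x)$ have the same kernel. As $r_p(m')=v_p((2g+2)!)$, facts (a) and (b) give
$$d(J)\geq\frac{(2g+2)!}{2^{2g+2}}\exp\big(-O((\log g)^5)\big).$$
Finally $(M(2g)/(2g)!)^{1/g}$ is bounded \cite{Ka}.

$(iii)$ We may again assume $g\geq2$. By Theorem \ref{criterion}, Proposition \ref{sufficient} and Lemma \ref{smooth}, for each $p\leq2g+1$ there are a place $v\mid p$ and a nonempty open set $\Omega_v\subset\mathcal H_g(K_v)$ of smooth curves with $v_p(\Card\Phi_J)=r(g,p)$. At the other places above these primes let $\Omega_v$ consist of all smooth curves.

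We use Moret-Bailly's theorem (\cite{MB} Théorème 1.3). For a smooth geometrically irreducible $K$-variety and nonempty open sets $\Omega_v$ of $K_v$-points at finitely many places, it gives a finite extension $L/K$ in which these places split completely, and an $L$-point lying in $\Omega_v$ at every place above $v$. By (a), the curve over $L$ obtained in this way has $d(J)=M(2g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Suppose $d(A)=M(2g)$ for some $A$ over $K$, principally polarised or not. The proof of Theorem \ref{criterion} gives $w_2(g)\leq[K:\Q]+1$. Since $w_2(g)\geq\lfloor\log_2g\rfloor$, the bound on the degree follows. Since $w_2(g)\geq3$ for all $g\geq6$, the field $K=\Q$ forces $g\leq5$, and the converse is Theorem \ref{attained}$(i)$. Lastly, any field with large enough local degrees above the primes $p\leq2g+1$ satisfies \eqref{ineq} for all of them, and Theorem \ref{attained}$(iii)$ applies to it.
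\end{proof}

\end{document}
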